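\documentclass[reqno,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A direct computation of the $\ell^2$-Betti numbers\\
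of universal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the $\ell^2$-Betti numbers of $\hat\rU_n^+$ directly from its defining relations and its representation theory, without passing through the free orthogonal quantum groups.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Woronowicz's compact quantum groups \cite{woronowicz} have discrete duals to which many invariants of discrete groups extend. In the Kac case these include the $\ell^2$-Betti numbers \cite{kyed}. The basic examples are the duals $\hat\rU_n^+$ of Wang's free unitary quantum groups \cite{wang}, which take the place of the free groups in this theory.

Their $\ell^2$-Betti numbers were found in several steps. Using quantum Cayley trees, Vergnioux \cite{vergnioux} showed that $\beta_1^{(2)}$ vanishes for the orthogonal quantum groups $\hat\rO_n^+$ and does not vanish for $\hat\rU_n^+$. Collins, H\"artel and Thom \cite{cht} constructed a free resolution for $\hat\rO_n^+$ and deduced that all of its $\ell^2$-Betti numbers are zero. Kyed and Raum \cite{kyed-raum} proved that $\beta_1^{(2)}(\hat\rU_n^+)=1$. Bichon, Kyed and Raum \cite{bkr} then completed the computation, transferring the orthogonal result by means of a graded twist, a free product formula and a finite index formula. Kyed, Raum, Vaes and Valvekens \cite{krvv} extended it to representation categories, using the homology theory of \cite{psv} and again a reduction to the orthogonal case.

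This note gives a short proof of the main theorem of \cite{bkr} which needs neither the orthogonal result nor any of the transfer principles. Beyond the basic properties of Haar states and of L\"uck's dimension, its only input is Banica's description of the representations of $\rU_n^+$.

\begin{introtheorem}[Bichon--Kyed--Raum]
\label{thm:betti}
Let $n\geq 2$. Then $\beta_1^{(2)}(\hat\rU_n^+)=1$, and $\beta_p^{(2)}(\hat\rU_n^+)=0$ for all $p\neq 1$.
\end{introtheorem}

The proof is a study of one unitary matrix. Let $u$ be the fundamental corepresentation, let $A=\Pol(\rU_n^+)$, and put
\[
  W=u\ot\bar u\in\rM_{n^2}(A),\qquad W_{(i,j),(k,l)}=u_{ik}u_{jl}^* .
\]
Acting on row vectors, $W$ has the two obvious fixed vectors $(\delta_{ij})$ and $(u_{ij}^*)$. We show, in two senses, that there are no others. The first sense is analytic, and the proof is a count of non-crossing pairings. We write $\tau=\Tr\ot\vphi$, where $\Tr$ is the unnormalised matrix trace and $\vphi$ is the Haar state.

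\begin{introtheorem}
\label{thm:trace}
Let $n\geq2$. Then $\tau(W^m)=2$ for all $m\geq 2$. Consequently, the spectral projection $q$ of $W$ for the eigenvalue $1$ satisfies $\tau(q)=2$.
\end{introtheorem}

The second sense is algebraic, and the proof is a comparison of leading terms. Since $1-W$ is also the Jacobian of the defining relations of $A$, the result is a resolution.

\begin{introtheorem}
\label{thm:resolution}
Let $n\geq 2$. The sequence of left $A$-modules
\[
  0\lra A^2\stackrel{d_3}{\lra}A^{n^2}\stackrel{d_2}{\lra}A^{n^2}
  \stackrel{d_1}{\lra}A\stackrel{\veps}{\lra}\CC\lra 0
\]
is exact, where
\[
  d_3(a,b)=(a\delta_{ij}+bu_{ij}^*)_{ij},\qquad
  d_2(z)=z(1-W),\qquad
  d_1(z)=\sum_{i,j}z_{ij}(u_{ij}-\delta_{ij}).
\]
\end{introtheorem}

Theorem \ref{thm:betti} follows by reading off the ranks of these three maps.

Both ingredients have precedents. The shape of the resolution is modelled on the orthogonal one of \cite{cht}, see also \cite{bichon}. A free resolution of length three for $\Pol(\rU_n^+)$ was first obtained by Baraquin, Franz, Gerhold, Kula and Tobolski \cite{bfgkt}, who derive it from the orthogonal one, and Mang \cite{mang} constructed an Anick resolution from a Gr\"obner basis. The matrix $W$ plays the role of Vergnioux's edge-reversing operator \cite{vergnioux}, which Brannan and Vergnioux \cite{brannan-vergnioux} related to the Jacobian of the relations of $\rO_n^+$. The numbers $\tau(W^m)$ are higher Frobenius--Schur indicators, whose expression as the trace of a rotation is well known \cite{ksz}. Banica, Curran and Speicher \cite{bcs} evaluated such integrals for easy quantum groups by counting invariant partitions. The contribution of this note is to use such a count to find the rank of $d_2$, and to give a direct proof of exactness.

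\section{Preliminaries}
\label{sec:preliminaries}

We fix $n\geq 2$. The indices $i,j,k,l$ run through $\{1,\dots,n\}$.

\begin{description}
\item[The free unitary quantum group.]
The algebra $A=\Pol(\rU_n^+)$ is generated by the entries of $u=(u_{ij})$ and $\bar u=(u_{ij}^*)$, subject to the relations
\begin{equation}
\label{eq:relations}
  uu^*=u^*u=\bar uu^\rmt=u^\rmt\bar u=1,
\end{equation}
where $u^*=\bar u^\rmt$. Its counit satisfies $\veps(u)=\veps(\bar u)=1$. The Haar state $\vphi$ is a faithful trace, so $A$ embeds into its von Neumann algebra completion $N=\mathrm L^\infty(\rU_n^+)$. By \cite{woronowicz}, the coefficients of the irreducible corepresentations form a basis of $A$, and applying $\vphi$ to the entries of a unitary corepresentation gives the orthogonal projection onto its fixed vectors.

\item[$\ell^2$-Betti numbers.]
L\"uck's dimension $\dim_N$ is additive on short exact sequences of $N$-modules, and $\dim_N N^m e=\tau(e)$ for every projection $e\in\rM_m(N)$; see \cite[Section 6.1]{lueck}. By definition \cite{kyed},
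\[
  \beta_p^{(2)}(\hat\rU_n^+)=\dim_N\Tor_p^A(N,\CC).
\]

\item[Fusion rules.]
By \cite[Theorem 1]{banica}, the irreducible corepresentations $r_w$ are indexed by the words $w$ in two letters $x,y$. One has $r_\emptyset=1$ and
\begin{equation}
\label{eq:fusion}
  r_w\ot u\cong
  \begin{cases}
    r_{wx}\oplus r_{w'} & \text{if $w=w'y$,}\\
    r_{wx} & \text{if $w$ does not end in $y$.}
  \end{cases}
\end{equation}
The rule for $r_w\ot\bar u$ is obtained by exchanging $x$ and $y$.

\item[Fixed vectors.]
For a pairing $\pi$ of $\{1,\dots,2m\}$, let $\xi_\pi\in(\CC^n)^{\ot 2m}$ be the sum of the standard basis tensors whose indices agree on each pair of $\pi$. As $\pi$ runs through the non-crossing pairings, the $\xi_\pi$ form a basis of the fixed vectors of $W^{\ot m}=(u\ot\bar u)^{\ot m}$. This is due to Banica \cite{banica}; see also \cite[Section 3 and Theorem 9.1]{banica-collins}. The number of such pairings is the Catalan number $\frac1{m+1}\binom{2m}{m}\leq\frac{4^m}{m+1}$.
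\end{description}

\section{A trace formula for the free unitary quantum groups}
\label{sec:trace}

In this section we prove Theorem \ref{thm:trace}. We first check that the two obvious fixed vectors of $W$ are independent over $N$.

\begin{lemma}
\label{lem:independent}
If $a,b\in N$ satisfy $a\delta_{ij}+bu_{ij}^*=0$ for all $i,j$, then $a=b=0$.
\end{lemma}

\begin{proof}
Put $\chi=\sum_iu_{ii}$. Summing the equations with $i=j$ gives $na+b\chi^*=0$. Multiplying on the right by $u_{ij}$ and summing over all $i,j$ gives $a\chi+nb=0$. Hence $a\chi\chi^*=n^2a$. The positive element $(\chi\chi^*)^m$ is the character of $W^{\ot m}$, so its Haar integral is the dimension of the space of fixed vectors. Therefore
\[
  n^{2m}\vphi(a^*a)=\vphi\bigl(a^*a(\chi\chi^*)^m\bigr)
  \leq\|a\|^2\,\frac{4^m}{m+1}
\]
for all $m\geq 1$. As $n^2\geq 4$, this forces $a=0$, and then $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
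Let $P$ be the projection onto the fixed vectors of $W^{\ot m}$. Its entries are $\vphi(W_{s_1t_1}\cdots W_{s_mt_m})$, where $s_1,t_1,\dots,s_m,t_m\in\{1,\dots,n\}^2$. Let $C$ be the cyclic shift $\eta_1\ot\dots\ot\eta_m\mapsto\eta_2\ot\dots\ot\eta_m\ot\eta_1$ on $(\CC^n\ot\CC^n)^{\ot m}$. Then
\[
  \tau(W^m)=\sum_{s_1,\dots,s_m}\vphi(W_{s_1s_2}W_{s_2s_3}\cdots W_{s_ms_1})=\Tr(PC).
\]
The operator $C$ permutes the basis $(\xi_\pi)$ of the range of $P$, by rotating each pairing through two steps. So $\Tr(PC)$ is the number of non-crossing pairings invariant under this rotation.

Every non-crossing pairing contains a pair of neighbours. An invariant one also contains all translates of this pair by even numbers modulo $2m$, and these cover all $2m$ points. The invariant pairings are therefore
\[
  \{1,2\},\{3,4\},\dots,\{2m-1,2m\}
  \qquad\text{and}\qquad
  \{2,3\},\{4,5\},\dots,\{2m,1\}.
\]
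They are distinct for $m\geq2$, so $\tau(W^m)=2$.

On the unit circle, the functions $\frac1M\sum_{m=1}^M\lambda^m$ are bounded by $1$ and converge pointwise to the indicator function of $\{1\}$. Dominated convergence for the spectral measure of $W$ now gives $\tau(q)=\lim_M\frac1M\sum_{m=1}^M\tau(W^m)=2$.
\end{proof}

\section{A free resolution for the free unitary quantum groups}
\label{sec:resolution}

In this section we prove Theorem \ref{thm:resolution}. The idea is that, up to terms of lower degree, the row and column indices of $u_{ij}$ can be treated separately. To express this, let $F$ be the free algebra on $x_1,\dots,x_n,y_1,\dots,y_n$, let $I$ be the ideal generated by $\sum_kx_ky_k$ and $\sum_ky_kx_k$, and put $E=F/I$. Giving $x_i$ the degree $x$ and $y_i$ the degree $y$, we grade $F$, $I$ and $E=\bigoplus_wE_w$ by words.

\begin{lemma}
\label{lem:cancel}
The following statements hold in $E$, and also with $x$ and $y$ exchanged.
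\begin{enumerate}
\item[\textup{(i)}] $\sum_kf_kx_k=0$ if and only if there is $g\in E$ with $f_k=gy_k$ for all $k$.
\item[\textup{(ii)}] If $fx_j=0$ for some $j$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every element of $I$ has the form
\[
  g\sum_ky_kx_k+g'\sum_kx_ky_k+\sum_k(h_kx_k+h_k'y_k)
  \qquad\text{with } g,g'\in F,\ h_k,h'_k\in I .
\]
If $\sum_kf_kx_k=0$, lift the $f_k$ to $F$ and write $\sum_kf_kx_k$ in this form. Comparing the monomials that end in $x_k$ gives $f_k=gy_k+h_k$. The converse is clear.

(ii) We may assume that $f\in E_w$, and we induct on the length of $w$, for both letters at once. By (i), there is $g$ with $\delta_{jk}f=gy_k$ for all $k$. If $w$ does not end in $y$, this forces $f=0$. If $w=w'y$, we may take $g\in E_{w'}$. Choosing $k\neq j$, we get $gy_k=0$. So $g=0$ by induction, and $f=gy_j=0$.
\end{proof}

Let $A_m$ be the span of the products of at most $m$ generators $u_{ij},u_{ij}^*$, put $A_{-1}=0$, and let $\gr A=\bigoplus_mA_m/A_{m-1}$. Consider also the Segre product
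\[
  S=\bigoplus_{m\geq0}S_m\subset E\ot E,\qquad S_m=\bigoplus_{|w|=m}E_w\ot E_w .
\]

\begin{lemma}
\label{lem:graded}
There is an isomorphism of graded algebras $S\to\gr A$ sending $x_i\ot x_j$ and $y_i\ot y_j$ to the classes of $u_{ij}$ and $u_{ij}^*$.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_wF_w\ot F_w$ is free on the elements $x_i\ot x_j$ and $y_i\ot y_j$, so it maps onto $\gr A$. The kernel of its projection onto $S$ is $\bigoplus_w(I_w\ot F_w+F_w\ot I_w)$. As an ideal, this is generated by the elements $\sum_kx_ky_k\ot x_iy_j$ and $\sum_kx_iy_j\ot x_ky_k$, together with those obtained by exchanging $x$ and $y$. Their images in $A_2/A_1$ are the entries of the four products in \eqref{eq:relations}, and so vanish. We obtain a graded surjection $S\to\gr A$, and it remains to compare dimensions.

By Lemma \ref{lem:cancel}, the surjection $E_w^n\to E_{wx}$, $(f_k)\mapsto\sum_kf_kx_k$, has kernel isomorphic to $E_{w'}$ if $w=w'y$, and is injective otherwise. The same holds with $x$ and $y$ exchanged. This is the recursion that \eqref{eq:fusion} gives for $\dim r_w$, so $\dim E_w=\dim r_w$. By \eqref{eq:fusion} again, $A_m$ is spanned by the coefficients of the $r_w$ with $|w|\leq m$. Hence $\dim A_m/A_{m-1}=\sum_{|w|=m}(\dim r_w)^2=\dim S_m$.
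\end{proof}

The next lemma solves the leading part of the equation $zW=z$.

\begin{lemma}
\label{lem:leading}
Suppose that the elements $z_{ij}\in E\ot E$ satisfy
\begin{equation}
\label{eq:leading}
  \sum_kz_{ik}(x_j\ot x_k)=\sum_kz_{kj}(x_k\ot x_i)\qquad\text{for all } i,j.
\end{equation}
Then there are $a,b\in E\ot E$ with $z_{ij}=a\delta_{ij}+b(y_i\ot y_j)$ for all $i,j$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cancel} applies in either leg of $E\ot E$, as one sees by expanding the other leg in a basis. The left side of \eqref{eq:leading} lies in $Ex_j\ot E$ and the right side in $E\ot Ex_i$. These spaces intersect in $Ex_j\ot Ex_i$, so both sides equal $a_{ij}(x_j\ot x_i)$ for some $a_{ij}\in E\ot E$. Cancelling $x_j\ot1$ and $1\ot x_i$ respectively, we find
\begin{equation}
\label{eq:split}
  \sum_kz_{ik}(1\ot x_k)=a_{ij}(1\ot x_i),\qquad
  \sum_kz_{kj}(x_k\ot 1)=a_{ij}(x_j\ot 1).
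\end{equation}
By cancellation, the first equation shows that $a_{ij}$ does not depend on $j$, and the second that it does not depend on $i$. Call the common value $a$. After subtracting $a\delta_{ij}$ from $z_{ij}$, we may assume that both sums in \eqref{eq:split} vanish.

Lemma \ref{lem:cancel}(i), applied to the first sum, gives $z_{ij}=b_i(1\ot y_j)$ for some $b_i$. Inserting this into the second sum and cancelling $1\ot y_j$ gives $\sum_kb_k(x_k\ot1)=0$. Hence $b_i=b(y_i\ot1)$ for some $b$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
The relations $u^\rmt\bar u=1$ and $u^*u=1$ give
\[
  \sum_{i,j}\delta_{ij}u_{ik}u_{jl}^*=\delta_{kl},\qquad
  \sum_{i,j}u_{ij}^*u_{ik}u_{jl}^*=u_{kl}^* .
\]
Thus the rows $(\delta_{ij})$ and $(u_{ij}^*)$ are fixed by $W$, and $d_2d_3=0$. Since $W$ is unitary, it also fixes the adjoint columns $(\delta_{ij})$ and $(u_{ij})$, so $d_1d_2=0$. The map $d_3$ is injective by Lemma \ref{lem:independent}. The left ideal $\ker\veps$ is generated by the entries of $u-1$ and of $\bar u-1=-\bar u(u^\rmt-1)$, so it equals $\im d_1$. Two inclusions remain.

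\smallskip
\emph{The inclusion $\ker d_1\subset\im d_2$.} This is the usual argument from Fox calculus \cite{fox}. Let $Q=A^{n^2}/\im d_2$, and let $X\in\rM_n(Q)$ be the matrix whose entries are the classes of the standard basis vectors. By the definition of $d_2$, we have $X_{ij}=\sum_{k,l}u_{ik}u_{jl}^*X_{kl}$. With $Y=-\bar uX^\rmt$, this gives the first two of the identities
\[
  \bar uX^\rmt+Y=0,\qquad uY^\rmt+X=0,\qquad
  u^\rmt Y+X^\rmt=0,\qquad u^*X+Y^\rmt=0 .
\]
The last two follow from them on multiplying by $u^\rmt$ and $u^*$. These four identities say that the rules
\[
  D(u)=X,\qquad D(\bar u)=Y,\qquad D(ab)=aD(b)+\veps(b)D(a)
\]
respect the four relations \eqref{eq:relations}, and so define a linear map $D\colon A\to Q$. Now $D(d_1(z))=\sum_{i,j}z_{ij}X_{ij}$ is the class of $z$ in $Q$. Hence $d_1(z)=0$ implies $z\in\im d_2$.

\smallskip
\emph{The inclusion $\ker d_2\subset\im d_3$.} Let $z=zW$, with entries in $A_m$. Multiply the $(i,l)$ entry of this equation on the right by $u_{jl}$ and sum over $l$. Using $\bar uu^\rmt=1$, we get
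\[
  \sum_lz_{il}u_{jl}=\sum_kz_{kj}u_{ki}\qquad\text{for all } i,j.
\]
By Lemma \ref{lem:graded}, the classes of the $z_{ij}$ in $A_m/A_{m-1}=S_m$ therefore satisfy \eqref{eq:leading}. By Lemma \ref{lem:leading}, they have the form $a\delta_{ij}+b(y_i\ot y_j)$. As $E\ot E$ is graded by pairs of words, we may discard the components of $a$ outside $S_m$ and those of $b$ outside $S_{m-1}$ (with $S_{-1}=0$). Choose lifts $\tilde a\in A_m$ and $\tilde b\in A_{m-1}$. Then $z-d_3(\tilde a,\tilde b)$ lies in $\ker d_2$ and has entries in $A_{m-1}$. Induction on $m$ shows that $z\in\im d_3$.
\end{proof}

\section{Calculation of the $\ell^2$-Betti numbers}
\label{sec:calculation}

We now combine the results of Sections \ref{sec:trace} and \ref{sec:resolution}. Recall that for a matrix $T$ over $N$, a row vector is annihilated by $T$ exactly when it is annihilated by the left support projection of $T$. By additivity, the image of $z\mapsto zT$ has dimension equal to the trace of this projection. By polar decomposition, this is also the trace of the right support projection of $T$.

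\begin{proof}[Proof of Theorem \ref{thm:betti}]
By Theorem \ref{thm:resolution}, $\Tor^A_*(N,\CC)$ is the homology of the complex
\[
  0\lra N^2\stackrel{d_3}{\lra}N^{n^2}\stackrel{d_2}{\lra}N^{n^2}
  \stackrel{d_1}{\lra}N\lra0,
\]
with the maps given by the same formulas. We determine the dimensions of their images.
\begin{itemize}
\item The map $d_3$ is injective by Lemma \ref{lem:independent}, so $\dim_N\im d_3=2$.
\item The support of $1-W$ is $1-q$, so $\dim_N\im d_2=n^2-2$ by Theorem \ref{thm:trace}.
\item If a projection $e\in N$ satisfies $(u_{ij}-\delta_{ij})e=0$ for all $i,j$, then $-e\delta_{ij}+eu_{ij}^*=0$, and $e=0$ by Lemma \ref{lem:independent}. So the column $(u_{ij}-\delta_{ij})$ has right support $1$, and $\dim_N\im d_1=1$.
\end{itemize}
Additivity of the dimension now gives
\begin{align*}
  \beta_0^{(2)}(\hat\rU_n^+)&=1-1=0, &
  \beta_1^{(2)}(\hat\rU_n^+)&=n^2-1-(n^2-2)=1,\\
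  \beta_2^{(2)}(\hat\rU_n^+)&=n^2-(n^2-2)-2=0, &
  \beta_3^{(2)}(\hat\rU_n^+)&=2-2=0,
\end{align*}
and the complex is zero in all higher degrees.
\end{proof}

\end{document}
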